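\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage{hyperref}

\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\ceH}{\mathcal{H}}
\newcommand{\ceI}{\mathcal{I}}
\newcommand{\ceJ}{\mathcal{J}}
\newcommand{\ceL}{\mathcal{L}}
\newcommand{\ceM}{\mathcal{M}}
\newcommand{\ceN}{\mathcal{N}}
\newcommand{\ceP}{\mathcal{P}}
\newcommand{\mba}{\mathbf{a}}
\newcommand{\mbC}{\mathbf{C}}
\newcommand{\mbF}{\mathbf{F}}
\newcommand{\mbM}{\mathbf{M}}
\newcommand{\mbN}{\mathbf{N}}
\newcommand{\ttd}{\mathtt{d}}
\newcommand{\tti}{\mathtt{i}}
\newcommand{\ttj}{\mathtt{j}}
\newcommand{\ttk}{\mathtt{k}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
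\newcommand{\sh}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{psn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\title[2-Representations For Infinite Coxeter Groups]{Simple Transitive 2-Representations Of Soergel Bimodules For Infinite Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for any Coxeter group of finite rank, the Soergel bimodule of a Duflo involution is a separable graded Frobenius algebra modulo higher cells. This settles the weak Klein--Elias--Hogancamp conjecture of Mackaay, Miemietz and Vaz. We then carry the classification of graded simple transitive 2-representations of Soergel bimodules from finite Coxeter groups to all Coxeter groups of finite rank. Those with a given apex correspond to the simple transitive 2-representations of a positively graded monoidal category whose degree zero part is Lusztig's asymptotic category. Those whose action matrices have bounded degree correspond to the simple transitive 2-representations of the asymptotic category itself. We apply this to affine Weyl groups of every type.
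\end{abstract}
\maketitle

\section{Introduction}

Simple transitive 2-representations were introduced by Mazorchuk and Miemietz in \cite{MM} as the 2-categorical counterpart of simple modules, and Soergel bimodules have been the main test case for them. For a finite Coxeter group, Mackaay, Mazorchuk, Miemietz, Tubbenhauer and Zhang proved in \cite{MMMTZ} that the graded simple transitive 2-representations with a given apex correspond to the indecomposable module categories over a fusion category, the asymptotic category of Lusztig \cite{LuT,Lu}. A central step is that the Soergel bimodule $B_d$ of a Duflo involution $d$ is a separable Frobenius algebra in the quotient attached to its cell.

That proof relies on the theory of fiat 2-categories, and hence on the group being finite. In an infinite Coxeter group a two-sided cell can contain infinitely many left cells, and a left cell can meet a right cell in an infinite set. Mackaay, Miemietz and Vaz \cite{MMV} have recently set up a framework for this situation and applied it to affine Soergel bimodules. They have the Frobenius algebra at their disposal when $d$ is the longest element of a finite parabolic subgroup. For general $d$, its existence in the cell quotient is their \emph{weak Klein--Elias--Hogancamp conjecture} \cite[Conjecture 8.11]{MMV}, which they leave open for infinite groups. The name refers to \cite[Conjecture 5.2.3]{Kl} and \cite[Conjecture 4.41]{EH}, which ask for such a structure before any quotient is taken. We do not address that version here.

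In Theorem \ref{Frob} we prove the weak conjecture, together with separability, for every Duflo involution in every Coxeter group of finite rank. We then use it to classify 2-representations. By Theorem \ref{Asymp}, the bimodules over $B_d$ form a positively graded monoidal category $\cB$ whose degree zero part is the asymptotic category $\cA_\ceH$. Theorem \ref{General} matches the graded simple transitive 2-representations whose apex contains $d$ with those of $\cB$. Theorem \ref{Main} shows that the \emph{bounded} ones, where the Kazhdan--Lusztig basis acts by matrices of uniformly bounded degree, are classified by $\cA_\ceH$ alone. Cell 2-representations are always bounded. When $\cA_\ceH$ has finitely many simple objects, so is every simple transitive 2-representation with that apex whose grading is not periodic, and for finite groups we recover the classification of \cite{MMMTZ}. We do not compute the positive part of $\cB$ in general, but Proposition \ref{Sharp} shows that it cannot be discarded for any infinite Coxeter group.

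Our method comes from Macpherson's work on locally finitary 2-categories \cite{Mac}, which builds on \cite{Os} and \cite{MMMT}. In \cite[Section 6]{Mac} the internal coalgebra of an object is computed inside a sub-2-category of degree zero. In \cite[Section 3.2]{Mac} a classification problem is solved by adjoining an object whose endomorphism category is semisimple and restricting to it. We shrink the degree zero sub-2-category until the internal coalgebra is a shift of $B_d$ itself, which removes the need for abelianisation and for any finiteness. We then adjoin $B_d$ as a new object. Its separability comes from the relative hard Lefschetz theorem of Elias and Williamson \cite{EW2}, who used that theorem to prove rigidity of asymptotic categories. The comparison of bimodules over $B_d$ with $\cA_\ceH$ is modelled on the finite case in \cite{MMMTZ}.

Section \ref{SecSetup} fixes definitions and lists the results we quote. Section \ref{SecFrob} constructs the Frobenius algebra, and Section \ref{SecAdj} determines its modules and bimodules. The classification is proved in Section \ref{SecClass}. Section \ref{SecAff} specialises it to affine Weyl groups, where the answer is expressed through the Langlands dual group.

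\section{Soergel Bimodules And Their 2-Representations}\label{SecSetup}

\subsection{Initial Definitions}

All categories are essentially small, additive and $\bbC$-linear. We suppress associators, so we do not distinguish 2-categories from bicategories, and we view a monoidal category as a 2-category with one object.

\begin{defn}
A \emph{graded category} $\ceM$ has hom-spaces $\Hom=\bigoplus_{n\in\bbZ}\Hom^n$, with each $\Hom^n$ finite dimensional, and has shifts $M\sh{k}$ of its objects with
\[\Hom^n(M\sh{k},M'\sh{l})=\Hom^{n+k-l}(M,M').\]
We require the subcategory $\ceM_0$ of morphisms of degree zero to be additive and idempotent complete, so that it is Krull--Schmidt. A \emph{graded 2-category} has graded hom-categories, with composition bilinear and compatible with degrees.
\end{defn}

Isomorphisms, summands and adjunctions are always meant in degree zero, and ideals are homogeneous. For $p=\sum_k p_kv^k\in\mathbb{N}[v,v^{-1}]$ we put $M^{\oplus p}=\bigoplus_k M\sh{k}^{\oplus p_k}$. The graded dimension of a hom-space is $\dim_v\Hom=\sum_n v^n\dim\Hom^n$. Horizontal composition is written as juxtaposition, so that $Ff$ means $\id_F\circ_Hf$, and $\circ$ denotes vertical composition.

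\begin{defn}
A \emph{graded 2-representation} of a graded 2-category is a linear, degree preserving action on graded categories. It is \emph{simple transitive} if it is non-zero and has no proper non-zero ideal stable under the action. It is \emph{aperiodic} if no non-zero object is isomorphic to a non-trivial shift of itself. It is \emph{finitary} if it has finitely many indecomposables up to isomorphism and shift, and its total hom-spaces are finite dimensional.
\end{defn}

If $M\neq0$ is an object of a simple transitive 2-representation, then the morphisms factoring through objects of the form $FM$ make up a non-zero stable ideal. Hence every object is a summand of some $FM$. We refer to this as \emph{transitivity}.

Ungraded 2-representations are defined in the same way, using idempotent complete categories with finite dimensional hom-spaces. The \emph{envelope} $\hat\ceN$ of such a category $\ceN$ is the graded category of finite sums of formal shifts of its objects, with the morphisms of $\ceN$ placed in degree zero.

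\subsection{Cells And Hodge Theory}\label{SecFacts}

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $\mathfrak h$ be its real realisation used in \cite{EW1,EW2}. Let $R$ be the algebra of complex polynomial functions on $\mathfrak h$, with $\mathfrak h^*$ in degree $2$, and fix $\rho\in\mathfrak h^*$ which is positive on all simple coroots. We write $\cS$ for the graded monoidal category of Soergel bimodules over $R$. Its indecomposables are the shifts of the self-dual bimodules $B_x$ for $x\in W$, and $\End(\one)=R$. By \cite{So,EW1},
\[B_xB_y\cong\bigoplus_{z\in W}B_z^{\oplus h_{x,y,z}},\]
where the $h_{x,y,z}$ are the structure constants of the Kazhdan--Lusztig basis. They are invariant under $v\mapsto v^{-1}$.

We write $x\leq_Ly$ if $B_y$ is a summand of $FB_x$ for some $F\in\cS$, and define $\leq_R$ and $\leq_J$ by multiplying on the right and on both sides. The equivalence classes of these preorders are the left, right and two-sided cells. Let $\mba(z)$ be the largest degree of any $h_{x,y,z}$, and let $\gamma_{x,y}^z$ be the coefficient of $v^{\mba(z)}$ in $h_{x,y,z}$.

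The function $\mba$ is bounded on $W$. This is classical for finite and affine groups (see \cite[Chapter 13]{Lu}) and is proved in general in \cite{CH}. Together with positivity it gives Lusztig's properties P1--P14, see \cite[Chapters 14, 15]{Lu}. We use the following consequences.
\begin{itemize}
\item[(C1)] If $x\leq_Jy$ then $\mba(x)\leq\mba(y)$, and equality forces $x\sim_Jy$. The same holds with $L$ or $R$ in place of $J$. Also $x\sim_Jx^{-1}$.
\item[(C2)] Each left cell $\ceL$ contains a unique Duflo involution $d=d^{-1}$. For $x\in\ceL$ we have $\gamma_{x,d}^z=\delta_{x,z}$, $\gamma_{d,x^{-1}}^z=\delta_{x^{-1},z}$ and $\gamma_{x^{-1},x}^d=1$.
\end{itemize}
We also need four facts about morphisms in $\cS$.
\begin{itemize}
\item[(S1)] $B_{x^{-1}}$ is both left and right adjoint to $B_x$.
\item[(S2)] $\Hom^n(B_x,B_y)=0$ for $n<0$, and $\dim\Hom^0(B_x,B_y)=\delta_{x,y}$.
\item[(S3)] $\Hom^n(\one,B_x)=0=\Hom^n(B_x,\one)$ for $n<\mba(x)$.
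\item[(S4)] Write $B_xB_y\cong\bigoplus_{z,k}H_z^k\otimes B_z\sh{k}$ with vector spaces $H_z^k$. By (S2), an endomorphism of degree $n$ induces linear maps $H_z^k\to H_z^{k+n}$. For $k\geq0$, the map $H_z^{-k}\to H_z^k$ induced by $B_x\rho^kB_y$ is bijective.
\end{itemize}
Fact (S1) is standard. Facts (S2) and (S3) follow from Soergel's hom formula \cite{So} and from \cite{EW1}, with P1 supplying the bound in (S3). Fact (S4) is the relative hard Lefschetz theorem \cite{EW2}.

\subsection{The Apex And The Cell Quotient}

\begin{lem}\label{Apex}
Let $\mbM$ be a graded simple transitive 2-representation of $\cS$. Among the two-sided cells which do not annihilate $\mbM$ there is a greatest one, called the \emph{apex} of $\mbM$.
\end{lem}
\begin{proof}
Choose $x$ with $\mba(x)$ maximal such that $B_xM\neq0$ for some $M$. Suppose that $B_yM'\neq0$. By transitivity $M$ is a summand of some $FB_yM'$, so $B_xFB_y$ has a summand $B_z\sh{k}$ which does not annihilate $\mbM$. We have $z\geq_Jx$ and $z\geq_Jy$. By (C1) and the choice of $x$ we get $z\sim_Jx$, and therefore $y\leq_Jx$.
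\end{proof}

\begin{nota}
From now on $\ceJ$ is a two-sided cell and $a$ is the value of $\mba$ on it. We fix a left cell $\ceL\subseteq\ceJ$ with Duflo involution $d$, and put $\ceH=\ceL\cap\ceL^{-1}$ and $B=B_d$. We let $\cT$ be the quotient of $\cS$ by the 2-ideal of morphisms factoring through sums of shifts of the $B_z$ with $z>_Jd$. For $\mathcal K\subseteq\ceJ$, we write $\add\mathcal K$ for the finite sums in $\cT$ of shifts of the $B_z$ with $z\in\mathcal K$.
\end{nota}

By the Krull--Schmidt property, the $B_z$ with $z\in\ceJ$ remain non-zero in $\cT$, and (S1)--(S3) continue to hold for them. By (C1), $\add\ceL$ is stable under left multiplication by $\cT$, and $\add\ceL^{-1}$ is stable under right multiplication. The \emph{cell 2-representation} $\mbC_\ceL$ is the quotient of $\add\ceL$ by its largest proper stable ideal. For $x,y\in\ceJ$ we have in $\cT$
\begin{equation}\label{Prod}
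B_xB_y\cong\bigoplus_{z\in\ceJ}B_z^{\oplus h_{x,y,z}}.
\end{equation}
Only shifts between $-a$ and $a$ occur here, and each of $B_z\sh{a}$ and $B_z\sh{-a}$ occurs $\gamma_{x,y}^z$ times.

\section{The Duflo Involution As A Frobenius Algebra}\label{SecFrob}

\subsection{A Coalgebra In Degree Zero}

In \cite{MMMT,Mac}, the coalgebra attached to an object $M$ of a 2-representation represents the functor $F\mapsto\Hom(M,FM)$ on an abelianisation, and \cite[Section 6]{Mac} shows that it can be found in degree zero. We take $M=B$ and restrict the test objects $F$.

\begin{defn}
Let $\cD^+$ be the full subcategory of $\cT_0$ on the finite sums of copies of $\one$ and of objects $B_z\sh{k}$ with $z\in\ceJ$ and $k\geq a$. Define $\cD^-$ in the same way with $k\leq-a$.
\end{defn}

Both are monoidal subcategories, by \eqref{Prod}. We put $C=B\sh{a}\in\cD^+$ and $A=B\sh{-a}\in\cD^-$.

\begin{lem}\label{Repr}
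There are isomorphisms, natural in $F\in\cD^+$ and $G\in\cD^-$,
\[\Hom^0(B,FB)\cong\Hom^0(C,F),\qquad\Hom^0(GB,B)\cong\Hom^0(G,A).\]
\end{lem}
\begin{proof}
Since $B$ is self-adjoint, $\Hom^0(B,FB)\cong\Hom^0(BB,F)$. By \eqref{Prod} and (C2), $BB\cong C\oplus K$, where $K$ is a sum of objects $B_z\sh{k}$ with $z\in\ceJ$ and $k<a$. Such an object has no non-zero morphism of degree zero to $B_y\sh{l}$ with $l\geq a$, by (S2), and none to $\one$, by (S3). Thus $\Hom^0(K,F)=0$.

Likewise $\Hom^0(GB,B)\cong\Hom^0(G,BB)$ and $BB\cong A\oplus K'$, where all shifts in $K'$ exceed $-a$. Again (S2) and (S3) give $\Hom^0(G,K')=0$.
\end{proof}

\begin{lem}\label{Coalg}
In $\cT_0$, the object $C$ is a coalgebra and the object $A$ is an algebra.
\end{lem}
\begin{proof}
This is the usual argument for internal homs. Let $\coev:B\to CB$ correspond to $\id_C$. By naturality, for each $F\in\cD^+$ the bijection of Lemma \ref{Repr} sends $f:C\to F$ to $fB\circ\coev$. Define $\delta:C\to CC$ and $\epsilon:C\to\one$ by
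\[\delta B\circ\coev=C\coev\circ\coev,\qquad\epsilon B\circ\coev=\id_B.\]
The bijection sends both $\delta C\circ\delta$ and $C\delta\circ\delta$ to $CC\coev\circ C\coev\circ\coev$. It sends both $\epsilon C\circ\delta$ and $C\epsilon\circ\delta$ to $\coev$. This proves the coalgebra axioms. Reversing all arrows and using $\cD^-$ gives $\mu:AA\to A$ and $\eta:\one\to A$.
\end{proof}

\subsection{The Frobenius Relation And Separability}

Removing the shifts, we have made $B$ into an algebra $(B,\mu,\eta)$ and a coalgebra $(B,\delta,\epsilon)$. Here $\mu$ and $\delta$ have degree $-a$, while $\eta$ and $\epsilon$ have degree $a$. All four are non-zero, by the unit and counit axioms.

\begin{thm}\label{Frob}
For any Duflo involution $d$ in a Coxeter group of finite rank, $B=B_d$ is a separable graded Frobenius algebra in $\cT$. Explicitly,
\[\mu B\circ B\delta=\delta\circ\mu=B\mu\circ\delta B,\]
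and $\mu\circ B\rho^aB\circ\delta=c\id_B$ for some $c\neq0$, so that $\sigma=c^{-1}B\rho^aB\circ\delta$ is a bimodule section of $\mu$.
\end{thm}
\begin{proof}
The three morphisms in the display lie in $\Hom^{-2a}(BB,BB)$. A component from $B_y\sh{k}$ to $B_z\sh{l}$ lies in $\Hom^{k-l-2a}(B_y,B_z)$, and $|k|,|l|\leq a$. By (S2) it vanishes unless $k=a$ and $l=-a$, in which case $y=z=d$ by (C2). These two summands occur once each, so the space is one dimensional.

Composing with $B\epsilon$ takes both $\mu B\circ B\delta$ and $\delta\circ\mu$ to $\mu\neq0$, so these two morphisms are equal. Composing with $\epsilon B$ proves the second equality.

By the same count of degrees, $\delta$ is a non-zero multiple of the inclusion of the summand $B\sh{-a}$ of $BB$, and $\mu$ is a non-zero multiple of the projection onto $B\sh{a}$. We may use a decomposition of $BB$ coming from $\cS$. Then, up to a non-zero factor, $c$ is the map $H_d^{-a}\to H_d^a$ of (S4) for $x=y=d$. Hence $c\neq0$.

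Finally, the displayed relation says that $\delta$ is a bimodule morphism. So is $B\rho^aB$, by the interchange law, and therefore so is $\sigma$.
\end{proof}

The cell quotient $\cS_\ceH$ of \cite{MMMTZ,MMV} is a quotient of the full monoidal subcategory of $\cT$ generated by $\add\ceH$. The structure above descends to it, which proves \cite[Conjecture 8.11]{MMV}.

\section{Adjoining A Second Object}\label{SecAdj}

\subsection{The 2-Category $\cE$}

By Theorem \ref{Frob}, $A$ is a separable algebra in the idempotent complete category $\cT_0$. We consider $A$-modules and $A$-bimodules in $\cT$ with action maps of degree zero, and allow morphisms of all degrees between them. Averaging with $\sigma$ has three standard consequences.
\begin{itemize}
\item[(M1)] A right module $X$ is a summand of the free module $XA$. The same holds for left modules and bimodules, with $AX$ and $AXA$.
\item[(M2)] If a degree zero morphism of modules or bimodules has a left inverse in $\cT_0$, then it has a left inverse which respects the actions.
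\item[(M3)] The tensor product $X\otimes_AY$ exists, and $XY\to X\otimes_AY$ is a split epimorphism.
\end{itemize}

\begin{defn}
The graded 2-category $\cE$ has two objects $\tti$ and $\ttd$. We set $\cE(\tti,\tti)=\cT$. The category $\cE(\ttd,\tti)$ consists of the right $A$-modules, $\cE(\tti,\ttd)$ of the left $A$-modules, and $\cB:=\cE(\ttd,\ttd)$ of the $A$-bimodules. Composition through $\tti$ is the product of $\cT$, and composition through $\ttd$ is $\otimes_A$.
\end{defn}

Let $U:\ttd\to\tti$ and $V:\tti\to\ttd$ denote $A$ as a right and as a left module. Then $U\otimes_AV\cong A$ in $\cT$, and $\one_\ttd=A$ is a summand of $VU=AA$ in $\cB$. Composing with $U$ on the left, or with $V$ on the right, forgets an action.

\begin{lem}\label{Adj}
Every 1-morphism of $\cE$ has a left and a right adjoint. The right adjoint of $V$ is $U$.
\end{lem}
\begin{proof}
The morphisms $\eta$ and $\mu$ are a unit and counit making $U$ right adjoint to $V$. Since $\delta$ is a bimodule morphism, $\delta$ and $\epsilon$ make $V\sh{2a}$ right adjoint to $U$. By (M1), every 1-morphism is a summand of a composite of $U$, $V$ and objects of $\cT$. Adjoints pass to shifts and composites, and also to summands because idempotents split.
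\end{proof}

\subsection{Modules And Bimodules}

\begin{defn}
For $z\in\ceJ$ put $X_z=B_z\sh{-a}$, so that $X_d=A$. The \emph{weights} of $X\in\add\ceJ$ are the integers $k$ such that some $X_z\sh{k}$ is a summand of $X$. We call $X$ \emph{pure} if it has no weight other than $0$.
\end{defn}

By (S2), a morphism of degree zero from an object with weights $\leq k$ to an object with weights $>k$ is zero. By \eqref{Prod}, the weights of $X_xX_y$ lie in $[-2a,0]$, and $X_z$ occurs in weight $0$ exactly $\gamma_{x,y}^z$ times.

\begin{lem}\label{Unit}
Let $X\in\add\ceL$ have weights $\leq0$, and let $Y\in\add\ceJ$ be pure. Then precomposition with $X\eta$ is a bijection $\Hom^0(XA,Y)\to\Hom^0(X,Y)$. The mirror statement holds for $\eta X$ when $X\in\add\ceL^{-1}$.
\end{lem}
\begin{proof}
Summands of $X$ of negative weight contribute to neither side, so we may take $X=X_x$ and $Y=X_y$. By (C2) both sides have dimension $\delta_{x,y}$. It thus suffices to show that $X_x\eta$ has a left inverse. For $Z=X_xA$, the morphism $Z\eta$ has the left inverse $X_x\mu$. By (C2), $X_x$ is a summand of $Z$, and so $X_x\eta$ is a direct summand of $Z\eta$. The mirror statement is proved in the same way.
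\end{proof}

\begin{psn}\label{Modules}
\leavevmode
\begin{enumerate}
\item A pure object of $\add\ceL$ has a unique right $A$-module structure, and every morphism of degree zero between such objects is a module morphism.
\item Every right $A$-module is a finite sum of shifts of the modules $X_x$ with $x\in\ceL$. In particular, it is determined up to isomorphism by its underlying object.
\end{enumerate}
The same holds for left modules with $\ceL^{-1}$, and for bimodules with $\ceH$, in place of $\ceL$.
\end{psn}
\begin{proof}
Let $X\in\add\ceL$ be pure. By Lemma \ref{Unit} there is a unique $r:XA\to X$ of degree zero with $r\circ X\eta=\id_X$. The morphisms $r\circ rA$ and $r\circ X\mu$ both give $r$ when precomposed with $XA\eta$, so they agree by Lemma \ref{Unit} applied to $XA$. If $f:X\to X'$ has degree zero and $X'$ is pure with action $r'$, then $f\circ r$ and $r'\circ fA$ both give $f$ when precomposed with $X\eta$, so they agree as well. This proves (1), and left modules are treated symmetrically.

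If $X\in\add\ceH$ is pure, with left action $l$, then $r\circ lA$ and $l\circ Ar$ both give $l$ when precomposed with $AX\eta$. Hence the two actions commute, which proves (1) for bimodules.

For (2), let $X$ be a non-zero right module. By (M1) it lies in $\add\ceL$. Let $k$ be its least weight, and write $X=X'\oplus X''$ in $\cT_0$, where $X'$ has only the weight $k$ and $X''$ has weights $>k$. As $X'A$ has weights $\leq k$, the component $X'A\to X''$ of the action is zero. Thus $X'$ is a submodule, and by (M2) it is a module summand. It has the required form by (1), and we conclude by induction on the number of summands. The argument for left modules is symmetric. A bimodule lies in both $\add\ceL$ and $\add\ceL^{-1}$, and $X'$ is then stable under both actions, so the same proof applies.
\end{proof}

\begin{psn}\label{Pure}
Let $x\in\ceL$ and $y\in\ceL^{-1}$. Then $X_x\otimes_AX_y$ is pure, and the kernel of $X_xX_y\to X_x\otimes_AX_y$ has negative weights. Consequently
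\[X_x\otimes_AX_y\cong\bigoplus_{z\in\ceJ}X_z^{\oplus\gamma_{x,y}^z}.\]
\end{psn}
\begin{proof}
Put $Z=X_x\otimes_AX_y$. By (C2) and Proposition \ref{Modules}, both $A$ and $A\sh{-2a}$ are bimodule summands of $AA$. Hence both $Z$ and $Z\sh{-2a}$ are summands of
\[X_x\otimes_A(AA)\otimes_AX_y\cong X_xX_y.\]
The weights of this object lie in $[-2a,0]$, so $Z$ is pure.

The kernel $K$ of the split epimorphism $\mu:AA\to A$ has negative weights, by (C2). The kernel in the statement is $X_x\otimes_AK\otimes_AX_y$. It is a summand of $X_xKX_y$, and so has negative weights.
\end{proof}

\subsection{The Asymptotic Category}

Consider the objects of $\add\ceH$ with weights $\leq0$, with the morphisms of degree zero. They are closed under products, and a product has negative weights if one of its factors does. The \emph{asymptotic category} $\cA_\ceH$ is the quotient of this category by the morphisms factoring through objects with negative weights. It is semisimple, with simple objects $X_z$ for $z\in\ceH$. Its product retains the perverse cohomology of $B_xB_y$ in degree $a$, modulo higher cells, and so is Lusztig's truncated convolution \cite{LuT}, \cite[Chapter 18]{Lu}.

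Let $\cB_+$ be the ideal of $\cB$ generated by the morphisms of positive degree between pure bimodules. By (S2), a homogeneous morphism lies outside $\cB_+$ exactly when one of its components $X_z\sh{k}\to X_z\sh{l}$ is a non-zero multiple of the shifted identity.

\begin{thm}\label{Asymp}
The pure bimodules, with the morphisms of degree zero, form a rigid monoidal subcategory of $\cB$ equivalent to $\cA_\ceH$. The ideal $\cB_+$ is the largest proper 2-ideal of $\cB$, and $\cB/\cB_+$ is monoidally equivalent to the envelope $\hat\cA_\ceH$.
\end{thm}
\begin{proof}
Pure bimodules are closed under $\otimes_A$ by Proposition \ref{Pure}. Forgetting the actions gives a functor to $\cA_\ceH$, which is an equivalence by Proposition \ref{Modules}. The natural morphisms $XY\to X\otimes_AY$ are compatible with associativity, and they become invertible in $\cA_\ceH$ by Proposition \ref{Pure}. Thus the equivalence is monoidal.

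An adjoint of $X_z$ in $\cB$ is indecomposable, hence of the form $X_y\sh{k}$. The unit and counit are non-zero of degree zero, which gives $k\leq0$ and $k\geq0$ respectively. This proves rigidity.

Tensoring a generator of $\cB_+$ with a pure bimodule gives another generator. Every bimodule is a sum of shifts of pure ones, so $\cB_+$ is a 2-ideal, and by (S2) the quotient is $\hat\cA_\ceH$. A 2-ideal not contained in $\cB_+$ contains some $\id_{X_z}$. It then contains $\id_A$, since $\gamma_{z^{-1},z}^d=1$.
\end{proof}

From now on we identify $\cA_\ceH$ with the category of pure bimodules.

\section{Classifying Simple Transitive 2-Representations}\label{SecClass}

\subsection{Restricting To One Object}

The next lemma appears for fiat 2-categories in \cite[Corollary 4.10]{MMMT} and for locally weakly fiat ones in \cite[Section 3.1]{Mac}. Our hom-categories need not be finitary, so we include a proof.

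\begin{lem}\label{Corner}
Let $\cC$ be a graded 2-category in which each 1-morphism $G$ has a right adjoint $G^R$, and let $\ttj$ be an object. Then $\mbM\mapsto\mbM(\ttj)$ gives a bijection, on equivalence classes, from the graded simple transitive 2-representations of $\cC$ with $\mbM(\ttj)\neq0$ to the graded simple transitive 2-representations of $\cC(\ttj,\ttj)$.
\end{lem}
\begin{proof}
Let $\mbM$ be simple transitive and let $\ceI$ be a stable ideal of $\mbM(\ttj)$. The morphisms $f$ such that $Yf\in\ceI$ for every composable $Y$ with target $\ttj$ form a stable ideal of $\mbM$ whose value at $\ttj$ is $\ceI$. So $\ceI$ is zero or everything, and the map is well defined.

Now let $\mbN$ be a graded simple transitive 2-representation of $\cC(\ttj,\ttj)$. Let $\mbF(\ttk)$ be the category of degree preserving $\cC(\ttj,\ttj)$-module functors $\Phi:\cC(\ttk,\ttj)\to\mbN$, with sums of homogeneous module transformations as morphisms. Then $\cC$ acts on $\mbF$ by $(G\Phi)(Y)=\Phi(YG)$, and evaluation at $\one_\ttj$ identifies $\mbF(\ttj)$ with $\mbN$. Let $\mbN^\uparrow\subseteq\mbF$ consist of the summands of finite sums of objects $GN$ with $N\in\mbN$. Adjunction gives
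\begin{equation}\label{HomInd}
\Hom(GN,G'N')\cong\Hom_\mbN(N,G^RG'N'),
\end{equation}
so the hom-spaces of $\mbN^\uparrow$ are finite dimensional in each degree.

A non-zero morphism $f$ of $\mbN^\uparrow$ has a non-zero component at some $Y$, and this component is the morphism $Yf$ of $\mbN$. A stable ideal containing $f$ therefore contains all of $\mbN$, and so all of $\mbN^\uparrow$. Hence $\mbN^\uparrow$ is simple transitive, which proves surjectivity.

Finally, suppose that $\mbM$ is simple transitive with $\mbM(\ttj)=\mbN$. Sending $M$ to the functor $Y\mapsto YM$ defines a morphism of 2-representations $\mbM\to\mbF$ which is an equivalence at $\ttj$. It commutes with the isomorphisms \eqref{HomInd}, so it is fully faithful on the objects $GN$. By transitivity every object of $\mbM$ is a summand of one of these, and thus $\mbM\simeq\mbN^\uparrow$.
\end{proof}

We also need to describe the $\ceJ$-simple quotient of $\cS$, that is, the quotient by the largest 2-ideal containing no $\id_{B_z}$ with $z\in\ceJ$. Let $\cI$ be the set of morphisms $f$ of $\cT$ such that $YfX\in\cB_+$ for all $X\in\cE(\ttd,\tti)$ and $Y\in\cE(\tti,\ttd)$.

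\begin{lem}\label{JSimple}
The $\ceJ$-simple quotient of $\cS$ is $\cT/\cI$, and $\rho^{a+1}\in\cI$.
\end{lem}
\begin{proof}
Clearly $\cI$ is a 2-ideal. It does not contain $\id_A$, because $VAU\neq0$, and hence it contains no $\id_{B_z}$ with $z\in\ceJ$. If a homogeneous $f$ lies outside $\cI$, then some $YfX$ has an invertible component, so the 2-ideal of $\cT$ generated by $f$ contains $\id_{B_z}$ for some $z\in\ceH$. As $\End^0(B_z)=\bbC$ already in $\cS$, the same holds for any homogeneous lift of $f$ to $\cS$.

For indecomposable $X$ and $Y$, the weights of $YX$ lie in an interval of length $2a$. An endomorphism of degree $2a+2$ therefore has no invertible component, which gives $\rho^{a+1}\in\cI$.
\end{proof}

For a graded 2-representation $\mbM$ of $\cT$, let $\mbM^A$ be the category of left $A$-modules in $\mbM$. The bimodules act on it by $\otimes_A$.

\begin{thm}\label{General}
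The assignment $\mbM\mapsto\mbM^A$ gives a bijection, on equivalence classes, from the graded simple transitive 2-representations of $\cS$ with apex $\ceJ$ to the graded simple transitive 2-representations of $\cB$. Those which factor through the $\ceJ$-simple quotient correspond to the graded simple transitive 2-representations of $\hat\cA_\ceH=\cB/\cB_+$.
\end{thm}
\begin{proof}
By Lemma \ref{Apex}, we are classifying the graded simple transitive 2-representations of $\cT$ which are not annihilated by $A$. Let $\mbM$ be a graded simple transitive 2-representation of $\cE$. Since $A=U\otimes_AV$, and $\one_\ttd$ is a summand of $VU$, we have $\mbM(\ttd)\neq0$ if and only if $A$ does not annihilate $\mbM(\tti)$. Lemma \ref{Corner}, applied at $\tti$ and at $\ttd$, therefore gives a bijection.

To identify it, note that for a simple transitive 2-representation $\mbM$ of $\cT$ the pair $(\mbM,\mbM^A)$ is a 2-representation of $\cE$. It is simple transitive, because $U$ acts faithfully and each $N\in\mbM^A$ is a summand of $VUN$. Hence the bijection sends $\mbM$ to $\mbM^A$.

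Suppose that $\cB_+$ annihilates $\mbM^A$, and let $f\in\cI$. Then $Y(f_{XN})=0$ for all $X$ and $Y$ as above and all $N\in\mbM^A$. The morphisms of $\mbM$ killed by every $Y$ form a proper stable ideal, so $f_{XN}=0$. By transitivity $f$ annihilates $\mbM$.

Conversely, suppose that $\cI$ annihilates $\mbM$, and let $g\in\cB_+$. The underlying morphism $f=U\otimes_Ag\otimes_AV$ lies in $\cI$, because $\cB_+$ is a 2-ideal. As $g$ is a direct summand of $VfU$, it annihilates $\mbM^A$.
\end{proof}

\subsection{Bounded 2-Representations}

The following condition involves only the action of the Hecke algebra on the split Grothendieck group, with its basis of indecomposables.

\begin{defn}\label{Bdd}
A graded 2-representation $\mbM$ of $\cS$ is \emph{bounded} if there are an integer $K$ and a set $\ceP$ of indecomposable objects with two properties. First, every indecomposable is isomorphic to a shift of a member of $\ceP$. Second, if $M,M'\in\ceP$ and $M'\sh{k}$ is a summand of $B_wM$ for some $w\in W$, then $|k|\leq K$.
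\end{defn}

For instance, $\mbC_\ceL$ is bounded with $K=a$. If $\ceN$ is an ungraded simple transitive 2-representation of $\cA_\ceH$, then $\hat\ceN$ is a graded simple transitive 2-representation of $\cB$ on which $\cB_+$ acts by zero. We write $\mbM_\ceN$ for the 2-representation of $\cS$ which corresponds to it under Theorem \ref{General}. Its objects are the summands of finite sums of shifts of the objects $X_xN$, for $x\in\ceL$ and $N\in\ceN$, where $X_x$ is regarded as a 1-morphism $\ttd\to\tti$.

\begin{psn}\label{Formulas}
For $w\in W$, $x,y\in\ceL$ and $N,N'\in\ceN$, we have in $\mbM_\ceN$
\begin{align}
B_w(X_xN)&\cong\bigoplus_{z\in\ceL}(X_zN)^{\oplus h_{w,x,z}},\label{Action}\\
\dim_v\Hom(X_xN,X_yN')&=v^a\sum_{z\in\ceH}h_{x^{-1},y,z}\dim\Hom_\ceN(N,X_zN').\label{Cartan}
\end{align}
For $k\geq0$, the action of $\rho^k$ is a bijection from the part of degree $a-k$ of this hom-space to its part of degree $a+k$. Moreover, $\mbM_\ceN$ is bounded with $K=a$.
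\end{psn}
\begin{proof}
Formula \eqref{Action} is Proposition \ref{Modules} applied to the right module $B_wX_x$.

The underlying object $X_x\otimes_AV=B_x\sh{-a}$ has right adjoint $U\otimes_AX_x^R$ by Lemma \ref{Adj}, and right adjoint $B_{x^{-1}}\sh{a}$ by (S1). Hence the bimodule $X_x^RX_y$ has underlying object $B_{x^{-1}}B_y$. With the multiplicity spaces of (S4) for this product, Proposition \ref{Modules} gives
\[X_x^RX_y\cong\bigoplus_{z\in\ceH}\bigoplus_jH_z^j\otimes X_z\sh{a+j}.\]
By \eqref{HomInd} we obtain
\[\Hom^{a+j}(X_xN,X_yN')\cong\bigoplus_{z\in\ceH}H_z^j\otimes\Hom_\ceN(N,X_zN'),\]
which is \eqref{Cartan}. Under this isomorphism $\rho^k$ acts through $X_x^R\rho^kX_y$. As $\cB_+$ acts by zero, only the induced maps $H_z^j\to H_z^{j+2k}$ contribute, and (S4) gives the claimed bijectivity.

Let $\ceP$ consist of the indecomposable summands of the $X_xN$. By \eqref{Cartan} there are no morphisms of negative degree between them, so no member of $\ceP$ is isomorphic to a non-trivial shift of a member of $\ceP$. Boundedness now follows from \eqref{Action}.
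\end{proof}

For the converse we need a way of recognising envelopes.

\begin{lem}\label{Heart}
Let $\mbN$ be a graded simple transitive 2-representation of $\cB$, and let $N_0\in\mbN$ be indecomposable. Suppose that the set
\[\Sigma=\{k\in\bbZ\mid N_0\sh{k}\text{ is a summand of }X_zN_0\text{ for some }z\in\ceH\}\]
is finite. Let $\ceN$ be the full subcategory of $\mbN_0$ on the summands of finite sums of the $X_zN_0$. Then $\ceN$ is a simple transitive 2-representation of $\cA_\ceH$, and $\mbN\simeq\hat\ceN$ as 2-representations of $\cB$.
\end{lem}
\begin{proof}
By Proposition \ref{Pure}, $\ceN$ is stable under $\cA_\ceH$ and $\Sigma$ is closed under addition. Hence $\Sigma=\{0\}$.

By transitivity, every indecomposable of $\mbN$ has a shift in $\ceN$. We claim that this shift is unique. Suppose that $N$ is indecomposable and that both $N$ and $N\sh{k}$ lie in $\ceN$. By transitivity, some $N_0\sh{l}$ is a summand of some $X_zN$. Then $l$ and $l+k$ both lie in $\Sigma$, so $k=0$.

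Let $f:N\to N'$ be homogeneous of degree $n\neq0$, with $N,N'\in\ceN$. By the claim, $N\sh{n}$ and $N'$ have no indecomposable summand in common. So $f$, viewed as a morphism $N\sh{n}\to N'$ of degree zero, lies in the radical of $\mbN_0$. The ideal generated by all such $f$ is therefore proper. Its generating set is stable under each $X_z$, so the ideal is stable under $\cB$, and hence is zero.

Thus all morphisms between objects of $\ceN$ have degree zero. In particular $\cB_+$ acts by zero, and $\mbN\simeq\hat\ceN$. Stable ideals of $\ceN$ and of $\hat\ceN$ correspond to each other, so $\ceN$ is simple transitive.
\end{proof}

\begin{thm}\label{Main}
Let $W$ be a Coxeter group of finite rank and let $\ceJ$ be a two-sided cell. Then $\ceN\mapsto\mbM_\ceN$ gives a bijection, on equivalence classes, from the simple transitive 2-representations of $\cA_\ceH$ to the bounded graded simple transitive 2-representations of $\cS$ with apex $\ceJ$.

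The regular 2-representation of $\cA_\ceH$ corresponds to $\mbC_\ceL$. In particular,
\[\dim_v\Hom_{\mbC_\ceL}(B_x,B_y)=v^ah_{x^{-1},y,d}\qquad(x,y\in\ceL).\]
\end{thm}
\begin{proof}
The map is well defined by Proposition \ref{Formulas}.

For injectivity, suppose that $\mbM_\ceN\simeq\mbM_{\ceN'}$. By Theorem \ref{General} we have $\hat\ceN\simeq\hat\ceN'$. After composing with a shift, this equivalence takes some indecomposable of $\ceN$ into $\ceN'$. By transitivity it restricts to an equivalence $\ceN\simeq\ceN'$.

For surjectivity, let $\mbM$ be bounded with apex $\ceJ$, take $\ceP$ and $K$ as in Definition \ref{Bdd}, and let $N_0\in\mbM^A$ be indecomposable. As $N_0$ is a summand of $VUN_0$, we may shift it so that it is a summand of $VM$ for some $M\in\ceP$. Choose a summand $M'\sh{l}$ of $UN_0\neq0$ with $M'\in\ceP$. If $k\in\Sigma$, then for some $z\in\ceH$ the object $M'\sh{l+k}$ is a summand of
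\[(U\otimes_AX_z\otimes_AV)M\cong B_zM\sh{-a}.\]
Hence $|l+k+a|\leq K$. So $\Sigma$ is finite, and Lemma \ref{Heart} and Theorem \ref{General} give $\mbM\simeq\mbM_\ceN$.

For $\mbM=\mbC_\ceL$ we apply Lemma \ref{Heart} with $N_0=A$. Then $X_zN_0\cong X_z$, and by (S2) the functor $X\mapsto XN_0$ is an equivalence $\cA_\ceH\to\ceN$. The last formula is \eqref{Cartan} with $N=N'=N_0$.
\end{proof}

\subsection{When Boundedness Is Automatic}

\begin{cor}\label{FinH}
Suppose that $\ceH$ is finite. Then every aperiodic graded simple transitive 2-representation of $\cS$ with apex $\ceJ$ is bounded. Up to equivalence there are finitely many of them, and they correspond to the indecomposable semisimple module categories over the fusion category $\cA_\ceH$.
\end{cor}
\begin{proof}
Let $\mbM$ be aperiodic and let $N_0\in\mbM^A$ be indecomposable. The shifts of $N_0$ are pairwise non-isomorphic, since those of $UN_0$ are. The object $\bigoplus_{z\in\ceH}X_zN_0$ has finitely many indecomposable summands, so $\Sigma$ is finite. By Lemma \ref{Heart} we have $\mbM\simeq\mbM_\ceN$, where $\ceN$ has finitely many indecomposables.

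We show that $\ceN$ is semisimple by a variant of the argument for \cite[Theorem 2]{KMMZ}. Let $t_z$ be the Frobenius--Perron dimension of $X_z$, and put $r=\sum_yt_y[X_y]$. Then $[X_z]r=r[X_z]=t_zr$. For $N\in\ceN$, let $|N|$ be the sum over $y$ of $t_y$ times the number of indecomposable summands of $X_yN$. Thus $|X_zN|=t_z|N|$.

Identify $\ceN$ with the projective modules over a finite dimensional algebra, and extend the action to all finite dimensional modules by right exactness. For a module $Q$ with minimal projective presentation $\alpha:P_1\to P_0$, put $p(Q)=|P_1|$. Then $p(X_zQ)\leq t_zp(Q)$, with strict inequality if $X_z\alpha$ has an invertible component. The identity $[X_z]r=t_zr$ gives
\[\sum_yt_y\,p(X_zX_yQ)=\sum_yt_yt_z\,p(X_yQ),\]
so equality holds in each term. Taking $y=d$ shows that every $X_z\alpha$ lies in the radical. Therefore $\alpha$ generates a proper stable ideal, so $\alpha=0$ and $Q$ is projective.

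Conversely, an indecomposable semisimple module category is simple transitive. There are finitely many of these by Ocneanu rigidity \cite{ENO}.
\end{proof}

No infinite group has this property for all of its cells.

\begin{psn}\label{Sharp}
If $W$ is infinite, then $\cS$ has an aperiodic graded simple transitive 2-representation $\mbM$ such that, with $\ceJ$ its apex, $\cB_+$ does not annihilate $\mbM^A$. In particular, $\mbM$ is not bounded.
\end{psn}
\begin{proof}
Let $\cS$ act by $\otimes_R$ on the graded free $R$-modules of finite rank. Every proper stable ideal consists of matrices whose entries have no constant term. There is therefore a largest such ideal, and the quotient $\mbM$ by it is simple transitive and aperiodic.

By the hard Lefschetz theorem of \cite{EW1}, right multiplication by $\rho^{\ell(w)}$ is non-zero on $\bbC\otimes_RB_w$. So applying $B_w$ to the endomorphism $\rho^{\ell(w)}$ of $R$ gives a matrix with a non-zero constant entry, and hence $\rho^{\ell(w)}$ is non-zero in $\mbM$. As $W$ is infinite, $\rho^{a+1}$ does not annihilate $\mbM$. Now apply Lemma \ref{JSimple} and Theorems \ref{General} and \ref{Main}.
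\end{proof}

\section{An Application: Affine Weyl Groups}\label{SecAff}

We first check that Theorem \ref{General} respects finitary 2-representations.

\begin{lem}\label{Finitary}
Suppose that $\ceJ$ contains finitely many right cells. Then a graded simple transitive 2-representation $\mbM$ with apex $\ceJ$ is finitary if and only if $\mbM^A$ is finitary.
\end{lem}
\begin{proof}
If $\mbM$ is finitary then so is $\mbM^A$, since $U$ is faithful and each $N\in\mbM^A$ is a summand of $VUN$.

For the converse, let $x,y\in\ceL$ lie in the same right cell, so that $B_y$ is a summand of some $B_xF$. By (M1), the right module $X_y$ is a summand of $X_xFA\cong X_x\otimes_A(AFA)$. Hence every indecomposable of $\mbM$ is a summand of some $X_xN$, where $N\in\mbM^A$ is indecomposable and $x$ lies in a fixed finite set. The hom-spaces are finite dimensional by \eqref{HomInd}.
\end{proof}

Let $G$ be a simply connected simple complex group, $W$ its affine Weyl group, and $G^\vee$ its Langlands dual group. For a unipotent element $u\in G^\vee$, let $F_u$ be a maximal reductive subgroup of its centraliser. The group $F_u$ is finite exactly when $u$ is distinguished.

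By Lusztig \cite{LuC}, $W$ has finitely many right cells, and its two-sided cells $\ceJ_u$ are indexed by the unipotent classes of $G^\vee$. Each $\ceJ_u$ contains a canonical left cell, made up of its minimal coset representatives modulo the finite Weyl group. The category $\cS$ is equivalent to that of equivariant semisimple complexes on the affine flag variety, see \cite{BY}. For the canonical left cell, Bezrukavnikov and Ostrik \cite{Be,BO} proved that the truncated convolution category $\cA_\ceH$ is monoidally equivalent to $\Rep(F_u)$.

\begin{thm}\label{Affine}
Let $W$ be as above.
\begin{enumerate}
\item The bounded graded simple transitive 2-representations of $\cS$ are classified by pairs consisting of a unipotent class $u$ of $G^\vee$ and an equivalence class of simple transitive 2-representations $\ceN$ of $\Rep(F_u)$. The finitary ones are those for which $\ceN$ has finitely many indecomposables.
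\item If $u$ is distinguished, then every aperiodic graded simple transitive 2-representation with apex $\ceJ_u$ is bounded and finitary. They are classified by the conjugacy classes of pairs $(K,\psi)$, where $K\leq F_u$ is a subgroup and $\psi\in H^2(K,\bbC^\times)$.
\item If $u$ is not distinguished, then some finitary graded simple transitive 2-representation with apex $\ceJ_u$ is not bounded.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) follows from Lemma \ref{Apex}, Theorem \ref{Main} and Lemma \ref{Finitary}. Part (2) follows from (1), Corollary \ref{FinH} and Ostrik's classification \cite{Os} of the module categories over $\Rep(F)$ for a finite group $F$.

For (3), choose a non-trivial homomorphism $\bbC^\times\to F_u$. It grades each representation of $F_u$ compatibly with tensor products, and so makes the finite dimensional graded vector spaces into a finitary graded simple transitive 2-representation of $\hat\cA_\ceH$. Some representation has a non-zero weight, so this is not an envelope $\hat\ceN$. By Theorems \ref{General} and \ref{Main} and Lemma \ref{Finitary}, the corresponding 2-representation of $\cS$ is finitary and not bounded.
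\end{proof}

When $d$ is the longest element of a finite parabolic subgroup, the object $\ttd$ is the one provided by singular Soergel bimodules \cite{Wi}, and the Frobenius structure is the one already available in \cite{MMV}. Such elements do not reach every two-sided cell. For example, in affine type $D_4$ they have lengths $0,1,2,3,4,6$ and $12$, and $\mba$ agrees with the length on them. The cell of the minimal non-trivial unipotent class is infinite and has $a=7$, so it contains none of them. For this cell the classification rests on the general case of Theorem \ref{Frob}.

\end{document}
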